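\documentclass{amsproc}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q}}

\begin{document}
\title[$q$-Hermite moments of the Askey--Wilson density]{On the $q$-Hermite
moments of the Askey--Wilson density with complex parameters: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Szab\l owski found an explicit formula for the $q$-Hermite moments of the
Askey--Wilson density whose parameters form two conjugate pairs. We prove it
by a short induction. The Askey--Wilson divided difference, applied to a
parameter of the density, turns the $n$-th moment into the $(n-1)$-st. This
determines the moment up to a constant, and averaging determines the constant.
The Poisson--Mehler type expansion of the density follows, with uniform
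convergence.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simple proof of the main theorem of \cite{Sz}. That theorem
concerns the Askey--Wilson (AW) density with two conjugate pairs of
parameters. After rescaling, it is the conditional density of $X$ given $(Y,Z)$
in a $q$-Normal Markov chain $(Y,X,Z)$. The theorem writes the conditional
expectation of the $n$-th $q$-Hermite polynomial of $X$ as an explicit
combination of products of $q$-Hermite polynomials of $Y$ and $Z$.

The proof in \cite{Sz} first sums a shifted Poisson--Mehler kernel, which
generalizes a formula of Carlitz. This requires the Al-Salam--Chihara
polynomials, their connection coefficients, and several identities mixing the
$q$-Hermite and $q^{-1}$-Hermite polynomials. It yields an asymmetric
expression for the moment, which is brought to its final form by rearranging a
fourfold sum. Later, a different expression for the same moments was derived
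from Carlitz's formulae in \cite{Sz2}, and related connection coefficients were
found in \cite{Sz3}. Multiple sums for the ordinary moments are given in
\cite{CSSW}, \cite{KS1} and \cite{KS2}. We know of no other published proof of
the formula in the form given in \cite{Sz}.

Our argument is a $q$-analogue of checking that two polynomials have the same
gradient and the same mean. It uses no orthogonal polynomials other than the
$q$-Hermite ones, and no linearization or connection coefficients. The gradients
are compared term by term. The only sum to be evaluated is a coefficient of the
power series $(t;q)_{\infty}\cdot 1/(t;q)_{\infty}=1$. We quote only Euler's two
series and the total mass of the AW weight.

The ingredients are known. Integrating the basis
$(ae^{i\theta},ae^{-i\theta};q)_{m}$ by shifting the parameter $a$ goes back to
\cite{AW}, and it is the starting point of \cite{CSSW} and \cite{KS1}. Kuznetsov
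and Sklyanin \cite{KuS} treated the AW integral as an operator related to
fractional $q$-integration. Ismail, Zhang and Zhou \cite{IZZ} proved a lowering
relation for operators of this kind, and our Lemma \ref{key} is a close relative
of it. Identifying $q$-integrals through $q$-difference equations in their
parameters is a method used extensively by Liu, see e.g. \cite{Liu}. What we
add is the observation that one lowering relation and one average already give
the formula of \cite{Sz}.

Section \ref{aux} fixes the notation and contains two classical lemmas, with
proofs. The theorems and the key lemma are stated in Section \ref{res}. Two
questions are raised in Section \ref{open}, and Section \ref{proofs} contains
the proofs of the main results.

\section{Auxiliary results\label{aux}}

Let $-1<q<1$. We write $(a)_{n}=(a;q)_{n}=\prod_{k=0}^{n-1}(1-aq^{k})$ for
$0\leq n\leq \infty$, and $(a_{1},\ldots,a_{s})_{n}=(a_{1})_{n}\cdots
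(a_{s})_{n}$. Further, $[n]_{q}!=(q)_{n}/(1-q)^{n}$ and
$\qb{n}{k}=(q)_{n}/((q)_{k}(q)_{n-k})$. Euler's series \cite[\S 1.3]{GR} are
\begin{equation}
(t)_{\infty}=\sum_{k\geq 0}\frac{(-1)^{k}q^{\binom{k}{2}}t^{k}}{(q)_{k}},
\qquad \frac{1}{(t)_{\infty}}=\sum_{l\geq 0}\frac{t^{l}}{(q)_{l}},
\qquad |t|<1.  \label{euler}
\end{equation}

For $x=(w+w^{-1})/2$ put
\begin{equation}
g_{t}(x)=\frac{1}{(tw,t/w)_{\infty}}=\sum_{n\geq 0}u_{n}(x)t^{n},\qquad
\text{so that}\quad
u_{n}(x)=\sum_{k=0}^{n}\frac{w^{n-2k}}{(q)_{k}(q)_{n-k}}.  \label{gen}
\end{equation}
Thus $u_{n}$ is a polynomial in $x$ of degree $n$, and
$h_{n}(x|q)=(q)_{n}u_{n}(x)$ is the continuous $q$-Hermite polynomial. We also
need the polynomials
\begin{equation*}
e_{m}(x;a)=(aw,a/w)_{m}=\prod_{k=0}^{m-1}(1-2aq^{k}x+a^{2}q^{2k})
=\frac{g_{aq^{m}}(x)}{g_{a}(x)},\qquad m\geq 0.
\end{equation*}
If $aq\neq 0$, they form a basis of $\mathbb{C}[x]$.

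Let $\nu$ be the measure on $[-1,1]$ given by
$\nu(dx)=\frac{1}{2\pi}(q,e^{2i\theta},e^{-2i\theta})_{\infty}\,d\theta$, where
$x=\cos\theta$ and $0\leq\theta\leq\pi$. For complex $a,b,c,d$ of modulus less
than $1$, the total mass of the AW weight is (\cite[Theorem 2.1]{AW},
\cite[\S 6.1]{GR})
\begin{equation}
I(a,b,c,d):=\int g_{a}g_{b}g_{c}g_{d}\,d\nu
=\frac{(abcd)_{\infty}}{(ab,ac,ad,bc,bd,cd)_{\infty}}.  \label{AW}
\end{equation}

For $-1<\rho<1$, $x=\cos\theta$ and $y=\cos\alpha$, define the positive
symmetric kernel
\begin{equation*}
K_{\rho}(x,y)=(\rho^{2})_{\infty}\,g_{\rho e^{i\alpha}}(x)\,
g_{\rho e^{-i\alpha}}(x)
=\frac{(\rho^{2})_{\infty}}{(\rho e^{i(\theta+\alpha)},
\rho e^{i(\theta-\alpha)},\rho e^{i(\alpha-\theta)},
\rho e^{-i(\theta+\alpha)})_{\infty}}.
\end{equation*}

\begin{lemma}
\label{orth}For $l,j\geq 0$ we have

i) $\int u_{l}u_{j}\,d\nu=\delta_{lj}/(q)_{l}$,

ii) $\int u_{j}(x)K_{\rho}(x,y)\,\nu(dx)=\rho^{j}u_{j}(y)$.
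\end{lemma}

\begin{proof}
Compare coefficients in two special cases of (\ref{AW}), namely
$I(s,t,0,0)=1/(st)_{\infty}$ and
$(\rho^{2})_{\infty}I(\rho e^{i\alpha},\rho e^{-i\alpha},t,0)=g_{\rho t}(y)$.
\end{proof}

For $0<q<1$ put $p=\sqrt{q}$. Writing $\breve{f}(w)=f((w+w^{-1})/2)$, define
\begin{equation*}
(\Delta f)(x)=\frac{\breve{f}(w/p)-\breve{f}(pw)}{w-w^{-1}}.
\end{equation*}
Up to a constant factor this is the AW divided difference operator.

\begin{lemma}
\label{diff}The operator $\Delta$ annihilates constants, and for $n,m\geq 1$

i) $\Delta u_{n}=p^{-n}u_{n-1}$,

ii) $\Delta e_{m}(\cdot\,;a)=-p^{-1}a(1-q^{m})\,e_{m-1}(\cdot\,;pa)$.

\noindent By i), a polynomial annihilated by $\Delta$ is constant.
\end{lemma}

\begin{proof}
Replacing $w$ by $w/p$ in $g_{t}/g_{s}$ gives
$(1-sw/p)(1-t/(pw))\,g_{t/p}/g_{ps}$. Replacing $w$ by $pw$ gives the same
expression with $w$ and $1/w$ interchanged. Hence
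\begin{equation*}
\Delta(g_{t}/g_{s})=p^{-1}(t-s)\,g_{t/p}/g_{ps}.
\end{equation*}
For i) take $s=0$ and expand in $t$. For ii) take $s=a$ and $t=aq^{m}$.
\end{proof}

We can now introduce the density. Let $-1<\rho_{1},\rho_{2}<1$,
$r=\rho_{1}\rho_{2}$, $y=\cos\alpha$, $z=\cos\beta$, and
\begin{equation}
a=\rho_{1}e^{i\alpha},\quad b=\rho_{1}e^{-i\alpha},\quad
c=\rho_{2}e^{i\beta},\quad d=\rho_{2}e^{-i\beta}.  \label{par}
\end{equation}
Since $K_{r}(y,z)=(abcd)_{\infty}/(ac,ad,bc,bd)_{\infty}$, the normalized AW
weight is $\Phi\,d\nu$, where
\begin{equation}
\Phi(x;y,z)=\frac{(g_{a}g_{b}g_{c}g_{d})(x)}{I(a,b,c,d)}
=\frac{K_{\rho_{1}}(x,y)K_{\rho_{2}}(x,z)}{K_{r}(y,z)}.  \label{Phi}
\end{equation}
For a polynomial $f$ we set
\begin{equation*}
(T_{\rho_{1},\rho_{2}}f)(y,z)=\int f(x)\,\Phi(x;y,z)\,\nu(dx).
\end{equation*}

The notation of \cite{Sz} differs from ours by a change of scale. Let
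$\tilde{x}=x\sqrt{1-q}/2$ and $S(q)=\{x:|\tilde{x}|\leq 1\}$. Let $f_{N}(x|q)$ be
the density on $S(q)$ that the map $x\mapsto\tilde{x}$ carries to $\nu$. Then
\begin{gather*}
H_{n}(x|q)=(1-q)^{-n/2}h_{n}(\tilde{x}|q),\qquad
\phi(x|y,\rho_{1},z,\rho_{2},q)=f_{N}(x|q)\,
\Phi(\tilde{x};\tilde{y},\tilde{z}), \\
C_{n}(y,z|\rho_{1},\rho_{2},q)=\int_{S(q)}H_{n}(x|q)\,
\phi(x|y,\rho_{1},z,\rho_{2},q)\,dx.
\end{gather*}
For $q=1$ one takes $S(1)=\mathbb{R}$, $[n]_{1}!=n!$, the monic Hermite
polynomials $H_{n}$, and the standard normal density $f_{N}$. In this case
$\phi$ is the density of $N(\mu,1-\sigma^{2})$, where
\begin{equation*}
\mu=\frac{\rho_{1}(1-\rho_{2}^{2})y+\rho_{2}(1-\rho_{1}^{2})z}{1-r^{2}},\qquad
\sigma^{2}=1-\frac{(1-\rho_{1}^{2})(1-\rho_{2}^{2})}{1-r^{2}}\in[0,1).
\end{equation*}

\section{Main results\label{res}}

The following is Theorem 2 of \cite{Sz}, in the numbering of the arXiv version.

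\begin{theorem}
\label{main}For $n\geq 0$, $|q|,|\rho_{1}|,|\rho_{2}|<1$ and $y,z\in S(q)$,
\begin{multline}
C_{n}(y,z|\rho_{1},\rho_{2},q)=\frac{1}{(\rho_{1}^{2}\rho_{2}^{2})_{n}}
\sum_{k=0}^{\lfloor n/2\rfloor}(-1)^{k}q^{\binom{k}{2}}\qb{n}{2k}\qb{2k}{k}
[k]_{q}!\,(\rho_{1}\rho_{2})^{2k}(\rho_{1}^{2},\rho_{2}^{2})_{k} \\
\times\sum_{j=0}^{n-2k}\qb{n-2k}{j}(\rho_{1}^{2}q^{k})_{j}
(\rho_{2}^{2}q^{k})_{n-2k-j}\,\rho_{1}^{n-2k-j}\rho_{2}^{j}\,
H_{j}(z|q)H_{n-2k-j}(y|q).  \label{Cn}
\end{multline}
\end{theorem}

Put $l=n-2k-j$. The product of $[k]_{q}!$ and the three $q$-binomial
coefficients in (\ref{Cn}) is $(1-q)^{-k}(q)_{n}/((q)_{k}(q)_{l}(q)_{j})$. So,
after division by $(1-q)^{-n/2}(q)_{n}$ and the change of scale, (\ref{Cn})
states that for $y,z\in[-1,1]$
\begin{equation}
(T_{\rho_{1},\rho_{2}}u_{n})(y,z)=R_{n}(y,z|\rho_{1},\rho_{2})
:=\sum_{2k+l+j=n}\tau_{k,l,j}(\rho_{1},\rho_{2})\,u_{l}(y)u_{j}(z),
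\label{goal}
\end{equation}
where $k,l,j\geq 0$ and
\begin{equation*}
\tau_{k,l,j}(\rho_{1},\rho_{2})=\frac{(-1)^{k}q^{\binom{k}{2}}}{(q)_{k}}\,
\rho_{1}^{2k+l}\rho_{2}^{2k+j}\,
\frac{(\rho_{1}^{2})_{k+j}(\rho_{2}^{2})_{k+l}}{(r^{2})_{2k+l+j}}.
\end{equation*}

\begin{remark}
Formula (\ref{AW}) is no stronger than the case $n=0$ of the theorem, which says
that $\phi$ is a probability density. Indeed, both sides of (\ref{AW}) are
analytic in $a,b,c,d$, so they are determined by their values at $b=\bar{a}$,
$d=\bar{c}$.
\end{remark}

The proof of (\ref{goal}) rests on one relation. Here $\Delta_{z}$ denotes
$\Delta$ acting on the variable $z$.

\begin{lemma}
\label{key}Let $0<q<1$ and $\rho_{1}\neq 0$, and fix $y\in[-1,1]$. For every
polynomial $f$, the function $(T_{\rho_{1},\rho_{2}}f)(y,z)$ is a polynomial in
$z$, and
\begin{equation}
\Delta_{z}\,T_{\rho_{1},\rho_{2}}f=\lambda\,T_{p\rho_{1},\rho_{2}}\,\Delta f,
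\qquad\text{where}\quad\lambda=\rho_{2}\,\frac{1-\rho_{1}^{2}}{1-r^{2}}.
\label{lower}
\end{equation}
\end{lemma}

As a consequence of Theorem \ref{main} we recover the expansion of the density,
which is Theorem 3 of \cite{Sz}.

\begin{theorem}
\label{expansion}For $-1<q\leq 1$, $|\rho_{1}|,|\rho_{2}|<1$ and
$x,y,z\in S(q)$,
\begin{equation*}
\phi(x|y,\rho_{1},z,\rho_{2},q)=f_{N}(x|q)\sum_{n\geq 0}
\frac{H_{n}(x|q)\,C_{n}(y,z|\rho_{1},\rho_{2},q)}{[n]_{q}!}.
\end{equation*}
The series converges absolutely and uniformly on compact subsets of $S(q)^{3}$,
and hence on all of $S(q)^{3}$ when $|q|<1$.
\end{theorem}

\section{Open problems\label{open}}

\begin{enumerate}
\item The AW moments have combinatorial models in terms of matchings and
staircase tableaux, see \cite{KS1} and \cite{CSSW}. Can (\ref{lower}) be read
off from one of them?

\item Weights with more than four factors $g_{t}$ are considered in \cite{Sz2}.
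Our proof of Lemma \ref{key} uses the product form of (\ref{AW}), so it does not
apply to them. Is there a useful substitute for (\ref{lower}) when there are
three conjugate pairs?
\end{enumerate}

\section{Proofs\label{proofs}}

\begin{proof}[Proof of Lemma \protect\ref{key}]
The number $a=\rho_{1}e^{i\alpha}$ is nonzero and does not depend on $z$. By
linearity we may therefore take $f=e_{m}(\cdot\,;a)$. Since
$fg_{a}=g_{aq^{m}}$, formulae (\ref{AW}) and (\ref{par}) give
\begin{equation}
T_{\rho_{1},\rho_{2}}\,e_{m}(\cdot\,;a)=\frac{I(aq^{m},b,c,d)}{I(a,b,c,d)}
=\frac{(ab,ac,ad)_{m}}{(abcd)_{m}}
=\frac{(\rho_{1}^{2})_{m}}{(r^{2})_{m}}\,e_{m}(z;\rho_{2}a),  \label{diag}
\end{equation}
which is a polynomial in $z$. For $m=0$ both sides of (\ref{lower}) vanish. For
$m\geq 1$ use Lemma \ref{diff} ii) and (\ref{diag}), noting that the change
$\rho_{1}\mapsto p\rho_{1}$ turns $a$ into $pa$. Both sides of (\ref{lower}) are
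then equal to
\begin{equation*}
-p^{-1}\rho_{2}a(1-q^{m})\,\frac{(\rho_{1}^{2})_{m}}{(r^{2})_{m}}\,
e_{m-1}(z;p\rho_{2}a).\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{main}]
Both sides of (\ref{goal}) are continuous in $\rho_{1},\rho_{2}$ and analytic in
$q$ for $|q|<1$, because the infinite products converge locally uniformly and
no denominator vanishes. So we may assume that $0<q<1$ and
$\rho_{1}\rho_{2}\neq 0$. We use induction on $n$, for all such
$\rho_{1},\rho_{2}$ at once. For $n=0$ both sides equal $1$. Let $n\geq 1$ and
$D=T_{\rho_{1},\rho_{2}}u_{n}-R_{n}$.

\emph{Step 1: $D$ is constant.} By Lemma \ref{key} and Lemma \ref{diff} i),
\begin{equation*}
\Delta_{z}\,T_{\rho_{1},\rho_{2}}u_{n}
=p^{-n}\lambda\,T_{p\rho_{1},\rho_{2}}u_{n-1}.
\end{equation*}
On the other hand, for $2k+l+j=n$ and $j\geq 1$, removing the first factors of
$(\rho_{1}^{2})_{k+j}$ and $(r^{2})_{n}$ shows that
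\begin{equation*}
\tau_{k,l,j}(\rho_{1},\rho_{2})
=p^{-(2k+l)}\lambda\,\tau_{k,l,j-1}(p\rho_{1},\rho_{2}).
\end{equation*}
Since $\Delta u_{j}=p^{-j}u_{j-1}$ and $\Delta u_{0}=0$, we get, term by term,
\begin{equation*}
\Delta_{z}R_{n}(y,z|\rho_{1},\rho_{2})
=p^{-n}\lambda\,R_{n-1}(y,z|p\rho_{1},\rho_{2}).
\end{equation*}
By the induction hypothesis $\Delta_{z}D=0$. As $D$ is a polynomial in $z$, it
does not depend on $z$. Both sides of (\ref{goal}) are symmetric under
$(y,\rho_{1})\leftrightarrow(z,\rho_{2})$, so $D$ does not depend on $y$ either.

\emph{Step 2: $D$ has mean zero.} Let $\mathbb{E}$ denote integration with
respect to $K_{r}(y,z)\,\nu(dy)\,\nu(dz)$. Lemma \ref{orth} gives
\begin{equation*}
\mathbb{E}\,u_{l}(y)u_{j}(z)=\delta_{lj}\,r^{l}/(q)_{l},
\end{equation*}
and in particular $\mathbb{E}1=1$. By (\ref{Phi}) and Lemma \ref{orth},
\begin{equation*}
\mathbb{E}\,T_{\rho_{1},\rho_{2}}u_{n}
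=\iiint u_{n}(x)K_{\rho_{1}}(x,y)K_{\rho_{2}}(x,z)\,\nu(dy)\,\nu(dz)\,\nu(dx)
=\int u_{n}\,d\nu=0.
\end{equation*}
Only the terms with $l=j$ contribute to $\mathbb{E}R_{n}$. There are none if $n$
is odd. If $n=2m$, they add up to
\begin{equation*}
\frac{r^{n}(\rho_{1}^{2},\rho_{2}^{2})_{m}}{(r^{2})_{n}}
\sum_{k+l=m}\frac{(-1)^{k}q^{\binom{k}{2}}}{(q)_{k}(q)_{l}}=0,
\end{equation*}
because by (\ref{euler}) the last sum is the coefficient of $t^{m}$ in
$(t)_{\infty}/(t)_{\infty}=1$, and $m\geq 1$. Thus $D=\mathbb{E}D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{expansion}]
Let $|q|<1$. After the change of scale we have to show that
$\Phi=\sum_{n}(q)_{n}u_{n}(x)R_{n}(y,z|\rho_{1},\rho_{2})$ on $[-1,1]^{3}$. For
fixed $|t|<1$ the numbers $|(t)_{m}|$ are bounded above and away from zero.
Hence $u_{n}=O(n+1)$ on $[-1,1]$ by (\ref{gen}), and
$\tau_{k,l,j}=O(\rho^{2k+l+j})$, where $\rho=\max(|\rho_{1}|,|\rho_{2}|)$. The
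$n$-th term of the series is therefore $O((n+1)^{5}\rho^{n})$ on $[-1,1]^{3}$,
and the series converges absolutely and uniformly. By Lemma \ref{orth} i) and
(\ref{goal}), its sum and $\Phi$ have the same integral against each
$u_{n}(x)\,\nu(dx)$. Both are continuous in $x$, and $\nu$ has full support, so
they coincide by the Weierstrass approximation theorem.

For $q=1$ the statement is Mehler's classical formula, as noted in \cite{Sz}. If
$\sigma=0$, then $\rho_{1}=\rho_{2}=0$ and $\phi=f_{N}$. If $0<\sigma<1$,
Mehler's formula \cite[Chapter 4]{Is} says that the density of
$N(\mu,1-\sigma^{2})$ is
\begin{equation*}
f_{N}(x|1)\sum_{n\geq 0}\frac{\sigma^{n}}{n!}H_{n}(x)H_{n}(\mu/\sigma).
\end{equation*}
Cram\'{e}r's inequality $|H_{n}(x)|\leq 2\sqrt{n!}\,e^{x^{2}/4}$
\cite[22.14.17]{AS} gives absolute and locally uniform convergence. It also
justifies termwise integration, which shows that
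$C_{n}=\sigma^{n}H_{n}(\mu/\sigma)$.
\end{proof}

\end{document}
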